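\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\zin}{z^{\mathrm{in}}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\tz}{\tilde z}
\newcommand{\tu}{\tilde u}
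\newcommand{\tzeta}{\tilde\zeta}
\newcommand{\intQ}{\int_0^T\!\!\int_\Om}
\newcommand{\dxdt}{\,\dd x\,\dd t}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of weak-strong uniqueness for ERDS]
{A short proof of weak-strong uniqueness for energy-reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hopf's weak-strong uniqueness theorem for
dissipative renormalised solutions of energy-reaction-diffusion systems, in its full
generality. We use a single convex entropy, for which the system is locally uniformly
parabolic, and a truncation of the concentrations that also acts at small energies.
This makes the minimum principle for the energy density unnecessary and reduces the
stability analysis to two pointwise estimates. The proof also gives stability in the
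untruncated relative entropy, with no positivity assumption on the data of the
renormalised solution.
\end{abstract}

\maketitle

\section{Introduction}

In a reacting mixture, the transport of matter and the transport of heat affect each
other. \emph{Energy-reaction-diffusion systems} (ERDS) describe this interplay in terms
of the internal energy density $u=z_0$ and the concentrations
$c=(c_1,\dots,c_n)=(z_1,\dots,z_n)$. On a bounded Lipschitz domain
$\Om\subset\mathbb{R}^d$ with outer normal $\nu$, the state $z=(u,c)$ obeys
\begin{equation}\label{eq:erds}\tag{\textsc{erds}}
\begin{aligned}
\partial_tz&=\nabla\cdot(A(z)\nabla z)+R(z),&&t>0,\ x\in\Om,\\
0&=A(z)\nabla z\cdot\nu,&&t>0,\ x\in\partial\Om,
\end{aligned}
\end{equation}
with $z|_{t=0}=\zin$ and $R_0\equiv0$. The reaction rates may grow arbitrarily fast, and
the concentration flux need not be integrable.

Fischer, Hopf, Kniely and Mielke~\cite{FHKM} constructed global renormalised solutions
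for a class of such systems. Hopf~\cite[Theorem~2.9]{Hopf} then proved that a
\emph{dissipative} renormalised solution agrees with a strong solution having the same
data, for as long as the latter exists. The aim of this note is a simpler proof of that
theorem. We take the hypotheses and solution concepts from~\cite{Hopf}, but use none of
its results.

\subsection{Thermodynamic modelling}

The diffusion matrix has the form $A=\bM D^2h$, with a positive semi-definite mobility
$\bM$ and the entropy density
\begin{equation}\label{eq:h1}\tag{h1}
h(u,c)=-\hat\sigma(u)+\sum_{i=1}^n\big(\lambda(c_i)-c_i\log w_i(u)\big),
\qquad\lambda(r)=r\log r-r+1.
\end{equation}
See~\cite{MM,FHKM} for the physical background. We assume that
\begin{equation}\label{eq:h2}\tag{h2}
\hat\sigma\in C^2((0,\infty))\text{ and }w_i\in C([0,\infty))\cap C^2((0,\infty))
\text{ are concave, and }w_i>0.
\end{equation}
In~\cite{Hopf} there are further conditions on $\hat\sigma$ and $w_i$ (monotonicity,
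strict concavity, behaviour at $0$ and $\infty$), which will not be needed. We put
$\hat\sigma(0):=\hat\sigma(0+)\in[-\infty,\infty)$. For $z\in(0,\infty)^{1+n}$ and
$p\in\mathbb{R}^{1+n}$, differentiation gives
\begin{equation}\label{eq:hess}
p\cdot D^2h(z)p=-\Big(\hat\sigma''+\sum_{i=1}^nc_i\frac{w_i''}{w_i}\Big)p_0^2
+\sum_{i=1}^n\frac1{c_i}\Big(p_i-c_i\frac{w_i'}{w_i}p_0\Big)^2\ge0.
\end{equation}
Thus $h:[0,\infty)^{1+n}\to(-\infty,\infty]$ is convex.

\subsection{Motivation and strategy}

The relative entropy method of Dafermos~\cite{Daf} and DiPerna~\cite{DiP} compares a
weak solution $z$ with a strong solution $\tz$ by means of
\[
h_\rel(z,\tz)=h(z)-h(\tz)-Dh(\tz)\cdot(z-\tz).
\]
For the renormalised solutions introduced in~\cite{F15}, the evolution of the term
linear in $z$ cannot be computed, as $R(z)$ may fail to be integrable.
Fischer~\cite{F17} overcame this by truncating that term on a logarithmic scale, so that
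the entropy dissipation absorbs the truncation error. His method was carried over to a
cross-diffusion population model by Chen and J\"ungel~\cite{CJ}, to ERDS by
Hopf~\cite{Hopf}, and to interface problems by Hopf and Tang~\cite{HT}. For
\emph{bounded} solutions no truncation is required. In that setting Geltner, Heitzinger
and J\"ungel~\cite{GHJ} obtain weak-strong uniqueness from a regular entropy $\eta$ for
which $D^2\eta$ and $D^2\eta\,A$ are uniformly positive definite.

The proof in~\cite{Hopf} adds a multiple of $\|u-\tu\|_{L^2}^2$ to the truncated relative
entropy and derives the evolution of the two parts separately. It then divides the state
space into four regions. Each region is treated twice, since the theorem has two
alternative hypotheses, and four parameters are adjusted along the way. Under the second
alternative, the proof also needs a minimum principle for $u$. This is delicate because
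the energy flux is not known to be square integrable, and it is obtained by a
localisation and mollification argument drawing on~\cite{FHKM}.

\subsection{Technique}

We keep Fischer's logarithmic cut-off and Hopf's $L^2$ term. The simplification comes
from the following three steps.

\emph{One entropy.} We regard $\eta=h+\frac\alpha2u^2$ as the entropy of the system. Both
$D^2\eta$ and $D^2\eta\,A$ turn out to be positive definite in the open orthant. Hence
there is only one evolution inequality, and near $\tz$ the standard computation for
parabolic systems (cf.~\cite{Hopf,GHJ}) applies without separating $u$ from $c$.

\emph{A cut-off in place of the minimum principle.} In the linear term we replace $z$ by
$(u,\xi(z)c)$. That $u$ may be left untruncated is remarked in passing
in~\cite[Section~1.2]{Hopf}. For us it is essential, because it makes the truncation
error independent of $\alpha$. Under the second alternative we let $\xi$ vanish for
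small $u$ as well. The extra error terms all contain a factor $\nabla u$, and they are
absorbed by taking $\alpha$ large. So we never have to show that $u$ stays away from zero.

\emph{Two regions.} The truncation changes the relative entropy by at most one half of
its value, so only the coercivity of the ordinary relative entropy is needed. It is then
enough to distinguish whether $z$ is close to $\tz$ or not, much as in the splitting into
essential and residual parts in fluid mechanics~\cite{FN}.

The two alternative hypotheses enter only in the construction of $\xi$ and $\alpha$
(Proposition~\ref{prop:trunc}). The only outside tools are the Sobolev chain rule,
approximation by smooth functions and Gronwall's lemma.

\subsection{Outline}

Section~\ref{sec:results} contains the hypotheses, the solution concepts and the
theorem. The complete proof is in Section~\ref{sec:proof}.

\subsection{Notations}

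Repeated indices are summed over $0,\dots,n$. We write $D_i=\partial/\partial z_i$,
$|c|_1=\sum_{i=1}^nc_i$ and $|z|_1=u+|c|_1$. For matrices with rows
$X_i,Y_i\in\mathbb{R}^d$ we set $X:Y=X_i\cdot Y_i$. An expression $\nabla f(z)$ always
stands for $D_jf(z)\nabla z_j$. Given $T^*\in(0,\infty]$, let $I=[0,T^*)$ and
$\Om_T=(0,T)\times\Om$. In increments $[\,\cdot\,]_0^T$, the value of $z$ at time zero is
$\zin$. The relation $f\lesssim g$ means $f\le Cg$, and subscripts indicate additional
dependences of the constant.

\section{Main result}\label{sec:results}

\subsection{Assumptions}

The flux and the entropy dissipation of a function $z$ are
\[
J:=A(z)\nabla z,\qquad\sP:=\nabla D_ih(z)\cdot\bM_{il}(z)\nabla D_lh(z).
\]
The rows of $J$ are $J_0,\dots,J_n$. The following conditions are those
of~\cite[Section~2.1]{Hopf}.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $h\in C^4((0,\infty)^{1+n})$ satisfies~\eqref{eq:h1} and~\eqref{eq:h2}.
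\item\label{A2} $R=(0,R_1,\dots,R_n)$ is continuous on $[0,\infty)^{1+n}$. On
$(0,\infty)^{1+n}$ it is locally Lipschitz and satisfies $Dh\cdot R\le0$.
\item\label{A3} $\bM$ is continuous on $[0,\infty)^{1+n}$ and locally Lipschitz on
$(0,\infty)^{1+n}$. There are $\varpi\in\{0,1\}$ and locally Lipschitz functions $a,m$ on
$(0,\infty)^{1+n}$, with $a\gtrsim1$ and $0\le m\lesssim\varpi$, such that
\[
A_{0j}=a\,\delta_{0j}+m\,D_{0j}h\qquad(j=0,\dots,n).
\]
For each $\iota>0$ there is $\kappa>0$ such that
$\bM(z)\ge\diag(m(z),\kappa,\dots,\kappa)$ if $\min_iz_i\ge\iota$.
\item\label{A4} For each $K\ge1$ one has $|\nabla c|+|J|\lesssim_K\sqrt{\sP}$ where
$|z|\le K$.
\item\label{A5} $|a(z)\nabla u|\lesssim(1+u)\sqrt{\sP}$.
\end{enumerate}
In addition, one of the next two bounds will be imposed.
\begin{enumerate}
\item[(A6)] $|\nabla z||J|\lesssim|z|\big(\sP+|\nabla u|^2\big)$ where $|z|_1\ge1$.
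\item[(A6$'$)] For each $\underline u\in(0,1]$ one has
$|\nabla z||J|\lesssim|z|\sP+C(|z|,\underline u)|\nabla u|^2$ where $|z|_1\ge1$ and
$u\ge\underline u$. Here $C(\cdot,\underline u)$ is bounded on bounded sets.
\end{enumerate}
Models satisfying these hypotheses are listed in~\cite[Section~2.3]{Hopf}.

By~\ref{A3} we have $J_0=a\nabla u+m\nabla D_0h(z)$ and $\sP\ge m|\nabla D_0h(z)|^2$.
Therefore
\begin{equation}\label{eq:J0}
|J_0-a\nabla u|\le\sqrt{m\sP}.
\end{equation}
Together with~\ref{A4}, \ref{A5}, $a\gtrsim1$ and $m\lesssim1$, this yields
\begin{equation}\label{eq:basic}
|\nabla u|+|J_0|\lesssim(1+u)\sqrt{\sP},\qquad
|\nabla z|+|J|\lesssim_K\sqrt{\sP}\quad\text{where }|z|\le K.
\end{equation}

\begin{remark}[Vanishing components]
The derivatives of $h$ are singular on the boundary of the orthant. As in~\cite{Hopf}, it
is part of the setting that $J$, $\sP$, $a\nabla u$ and $Dh(z)\cdot R(z)$ are defined
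almost everywhere along a solution and obey the above relations, also where a component
of $z$ vanishes. A coefficient that extends continuously to part of the boundary is
understood as so extended. We use~\ref{A4}--(A6$'$) only along the solution under
consideration.
\end{remark}

\subsection{Definitions and results}

The first definition combines Definitions~2.1, 2.5 and~2.6 of~\cite{Hopf}.

\begin{definition}[Dissipative renormalised solution]\label{def:ren}
Let $z=(u,c)$ have non-negative components, with $z_i$ or $\sqrt{z_i}$ in
$L^2_\loc(I;H^1(\Om))$ for each $i$. Suppose that, for all $T<T^*$ and $K\ge1$,
\[
\mathbf{1}_{\{|z|\le K\}}J\in L^2(\Om_T),\qquad J_0\in L^1(\Om_T),\qquad
a(z)|\nabla u|^2\in L^1(\Om_T).
\]
Then $z$ is a \emph{dissipative renormalised solution} of~\eqref{eq:erds} with data
$\zin$ if the following holds.
\begin{enumerate}[label=(\roman*)]
\item Let $\varphi\in C^\infty([0,\infty)^{1+n})$ have compactly supported derivative, or
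let $\varphi(z)=u$. For every $\psi\in C^\infty(I\times\bar\Om)$ and a.e.\ $T<T^*$,
\begin{equation}\label{eq:ren}
\begin{aligned}
\Big[\int_\Om\varphi(z)\psi\,\dd x\Big]_0^T
=\intQ\Big(&\varphi(z)\partial_t\psi-\psi\,D_{ik}\varphi(z)\nabla z_k\cdot J_i\\
&-D_i\varphi(z)J_i\cdot\nabla\psi+\psi\,D_i\varphi(z)R_i(z)\Big)\dxdt.
\end{aligned}
\end{equation}
\item For a.e.\ $T<T^*$,
\begin{align}
\Big[\int_\Om h(z)\,\dd x\Big]_0^T&\le\intQ\big(-\sP+Dh(z)\cdot R(z)\big)\dxdt,
\label{eq:ed}\tag{\textsc{ed}}\\
\Big[\int_\Om\tfrac12u^2\,\dd x\Big]_0^T&\le-\intQ J_0\cdot\nabla u\dxdt.
\label{eq:ene}\tag{\textsc{ene}}
\end{align}
\end{enumerate}
\end{definition}

For $\varphi(z)=u$, identity~\eqref{eq:ren} is the weak form of the energy equation.

\begin{definition}[Strong solution]\label{def:strong}
A \emph{strong solution} is a weak solution $\tz=(\tu,\tilde c)$ of~\eqref{eq:erds} in
$C^{0,1}_\loc(I\times\bar\Om)$ with $\min_i\inf_{\Om_T}\tz_i>0$ for all $T<T^*$. For such a
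function the weak formulation says that the initial datum is $\tz(0,\cdot)$ and that,
with $\tilde J:=A(\tz)\nabla\tz$,
\begin{equation}\label{eq:strong}
\intQ\partial_t\tz\cdot\psi\dxdt=\intQ\big(-\tilde J:\nabla\psi+R(\tz)\cdot\psi\big)\dxdt
\end{equation}
for all $T<T^*$ and $\psi\in C^\infty(I\times\bar\Om)^{1+n}$.
\end{definition}

We measure distances by
$\Dist(z,\tz):=\int_\Om\big(h_\rel(z,\tz)+\frac12|u-\tu|^2\big)\dd x$.

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm:main}
Assume \textup{\ref{A1}--\ref{A5}} and one of the following:
\begin{center}
\textup{Case I:} \textup{(A6)} holds;\qquad
\textup{Case II:} $\varpi=0$ and \textup{(A6$'$)} holds.
\end{center}
Let $\zin=(\uin,\cin)\in L^1(\Om)^{1+n}$ have non-negative components, with
$h(\zin)\in L^1(\Om)$ and $\uin\in L^2(\Om)$. Let $z$ be a dissipative renormalised
solution in $\Om_{T^*}$ with data $\zin$, and let $\tz$ be a strong solution in
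$\Om_{T^*}$. If $\tz(0,\cdot)=\zin$, then $z=\tz$ a.e.\ in $\Om_{T^*}$.

More generally, for each $T_0<T^*$ there is a constant $C$, depending only on the model,
$T_0$ and $\tz$, such that
\begin{equation}\label{eq:stab}
\Dist(z(T),\tz(T))\le C\Dist(\zin,\tz(0))\qquad\text{for a.e.\ }T\in(0,T_0).
\end{equation}
\end{theorem}

The uniqueness statement is Hopf's theorem. The stability estimate in the proof
in~\cite{Hopf} is formulated for a truncated distance, and in Case~II its derivation uses
$\inf\uin>0$. Estimate~\eqref{eq:stab} has neither restriction.

\section{Weak-strong uniqueness principle}\label{sec:proof}

We work under the hypotheses of Theorem~\ref{thm:main}. Fix $T_0<T^*$ and constants
$0<\iota<1<B$ with $2\iota\le\tz_i\le B$ on $[0,T_0]\times\bar\Om$ for all $i$. Set
\[
\cK:=[\iota,B+1]^{1+n},\qquad L:=\max_{1\le j\le n}\max_{\cK}|D_jh|.
\]
The cube $\cK$ contains the closed ball of radius $\iota$ around every value of $\tz$.
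Constants may depend on the model, $T_0$ and $\tz$, but never on $z$.

\subsection{Coercivity properties of the augmented entropy}

Call $\alpha>0$ \emph{admissible} if $\alpha\sup m\le\inf a$. All small $\alpha$ are
admissible, and in Case~II every $\alpha>0$ is. Define
\[
\eta(z):=h(z)+\tfrac\alpha2u^2,\qquad
\eta_\rel:=h_\rel(z,\tz)+\tfrac\alpha2|u-\tu|^2,\qquad
\sQ:=\sP+\alpha J_0\cdot\nabla u.
\]
Then $\eta_\rel=\eta(z)-\eta(\tz)-D\eta(\tz)\cdot(z-\tz)$. Where $z$ has positive
components, $\sQ=\nabla D\eta(z):J$.

\begin{lemma}\label{l:eta}
For admissible $\alpha$,
\begin{gather}
\sQ\ge\tfrac12\sP+\tfrac\alpha2a|\nabla u|^2,\label{eq:Q}\\
p\cdot D^2\eta(z)A(z)p\gtrsim_\alpha|p|^2
\qquad\text{for }z\in\cK,\ p\in\mathbb{R}^{1+n},\label{eq:parab}\\
\eta_\rel\gtrsim_\alpha|u-\tu|^2+\min\{|z-\tz|,\iota\}^2.\label{eq:coerc}
\end{gather}
Moreover, for each $\ell\ge0$ there is $C_\ell$ such that
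\begin{equation}\label{eq:growth}
h(z)\ge\ell|c|_1-C_\ell(1+u)\qquad\text{on }[0,\infty)^{1+n}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:J0} and Young's inequality,
$\alpha J_0\cdot\nabla u\ge\alpha a|\nabla u|^2-\frac12\sP-\frac12\alpha^2m|\nabla u|^2$.
Since $\alpha m\le a$, this gives~\eqref{eq:Q}.

This computation is algebraic and uses only~\ref{A3}. With $p$ in place of $\nabla z$ and
$q:=D^2h(z)p$, it reads
\[
p\cdot D^2\eta(z)A(z)p\ge\tfrac12q\cdot\bM(z)q+\tfrac\alpha2a(z)p_0^2.
\]
If the right-hand side vanishes, then $p_0=0$, and~\ref{A3} forces $0=q_i=p_i/c_i$ for
$i\ge1$. So it is positive for $p\ne0$, and~\eqref{eq:parab} follows by compactness.

By~\eqref{eq:hess}, $h_\rel\ge0$ and $D^2\eta$ is uniformly positive definite on $\cK$.
Hence $\eta_\rel\ge\frac\alpha2|u-\tu|^2$ everywhere, and
$\eta_\rel\gtrsim_\alpha|z-\tz|^2$ for $|z-\tz|\le\iota$. By convexity, $\eta_\rel$ is
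non-decreasing along rays issuing from $\tz$. This proves~\eqref{eq:coerc}.

Finally, the inequality $\lambda(r)\ge sr-e^s$ with $s=\ell+\log w_i(u)$ gives
$\lambda(c_i)-c_i\log w_i(u)\ge\ell c_i-e^\ell w_i(u)$. The concave functions $\hat\sigma$
and $w_i$ are bounded above by $C(1+u)$, whence~\eqref{eq:growth}.
\end{proof}

\subsection{Truncation function}

For a cut-off $\xi\in C_c^\infty([0,\infty)^{1+n})$ with $0\le\xi\le1$, let
\[
\Theta(z):=(u,\xi(z)c),\qquad\tzeta:=D\eta(\tz),\qquad
\sE:=\tzeta_j\,D_{ik}\Theta_j(z)\nabla z_k\cdot J_i.
\]
The quantity $\sE$ is the error caused by the truncation. Since $\Theta_0(z)=u$, only the
indices $j\ge1$ contribute to $\sE$ and to $\tzeta\cdot(z-\Theta(z))$. For these indices
$\tzeta_j=D_jh(\tz)$ is bounded by $L$ and does not depend on $\alpha$.

\begin{proposition}\label{prop:trunc}
There are an admissible $\alpha$ and a cut-off $\xi$, equal to $1$ on $\cK$, such that
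\begin{align}
|\tzeta\cdot(z-\Theta(z))|&\le\tfrac12\eta_\rel,\label{eq:t1}\tag{t1}\\
|\sE|&\le\tfrac14\sP+\tfrac\alpha2a|\nabla u|^2.\label{eq:t2}\tag{t2}
\end{align}
\end{proposition}

\begin{proof}
Estimate~\eqref{eq:growth} with $\ell=3L+1$ provides $C_0>0$ such that
\begin{equation}\label{eq:C0}
h_\rel(z,\tz)\ge(2L+1)|c|_1-C_0(1+u).
\end{equation}
Fix a smooth $\vartheta:\mathbb{R}\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and
$\vartheta=0$ on $[2,\infty)$. For $\ve\in(0,1)$ put
\[
\xi(z):=\chi(u)\,\vartheta(\ve\log|z|_1).
\]
The function $\chi$ and a lower bound $\alpha_0$ for $\alpha$ are chosen as follows.
\begin{itemize}
\item Case I: $\chi\equiv1$, and $\alpha_0$ is any admissible number.
\item Case II: $\chi$ is smooth with values in $[0,1]$, $\chi=0$ on $[0,\iota/2]$,
$\chi=1$ on $[\iota,\infty)$, and $\alpha_0:=4C_0/\iota^2$.
\end{itemize}
For small $\ve$ we have $\xi=1$ on $\cK$.

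\smallskip
\emph{Step 1: \eqref{eq:t1} holds for all small $\ve$ and all $\alpha\ge\alpha_0$.}
The left-hand side of~\eqref{eq:t1} is at most $(1-\xi(z))L|c|_1$. By~\eqref{eq:C0} it
therefore suffices to check that
\[
|c|_1+\tfrac{\alpha_0}2|u-\tu|^2-C_0(1+u)\ge0\qquad\text{whenever }\xi(z)<1.
\]
This expression tends to infinity as $|z|_1\to\infty$, uniformly in $\tu\in[0,B]$. So for
small $\ve$ it is non-negative on $\{|z|_1>e^{1/\ve}\}$. The only other way to have
$\xi(z)<1$ is that $u<\iota$ in Case~II. Then $|u-\tu|\ge\iota$, and
$\frac{\alpha_0}2\iota^2=2C_0\ge C_0(1+u)$.

\smallskip
\emph{Step 2: choice of $\ve$ and $\alpha$ for~\eqref{eq:t2}.}
In this step $C$ is independent of $\ve$, and both $C$ and $C_\ve$ are independent of
$\alpha$. For $j\ge1$ write $\Theta_j=\chi(u)S_j$ with
$S_j(z):=\vartheta(\ve\log|z|_1)c_j$. Differentiating twice, we find
\begin{equation}\label{eq:D2S}
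|D^2S_j(z)|\le\frac{C\ve}{|z|_1}\,\mathbf{1}_{\{1\le|z|_1\le e^{2/\ve}\}}.
\end{equation}

In Case~I, \eqref{eq:D2S} and (A6) give $|\sE|\le C\ve(\sP+|\nabla u|^2)$. We take
$\alpha=\alpha_0$ and $\ve$ small.

In Case~II, $\sE$ vanishes unless $z$ lies in the compact set
$\mathcal{Z}:=\{u\ge\iota/2,\ |z|_1\le e^{2/\ve}\}$. Expand $D_{ik}(\chi S_j)$ by the
product rule. By~\eqref{eq:D2S} and (A6$'$), the terms $\chi D_{ik}S_j$ contribute at most
$C\ve\sP+C_\ve|\nabla u|^2$. All other terms contain a derivative of $\chi$, so they have
$k=0$ or $i=0$, and they contribute at most
\[
C_\ve\big(|\nabla u||J|+|\nabla z||J_0|\big).
\]
As $m=0$, we have $J_0=a\nabla u$ with $a=\bM_{0l}D_{l0}h$. This coefficient is bounded on
$\mathcal{Z}$, because $\bM$ is continuous on the closed orthant and $D_{l0}h$ is affine
in $c$ with coefficients continuous in $u>0$. By~\eqref{eq:basic}, the last display is
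thus bounded on $\mathcal{Z}$ by $C_\ve|\nabla u|\sqrt{\sP}$. Young's inequality now gives
\[
|\sE|\le C\ve\sP+C_\ve|\nabla u|^2.
\]
We first fix $\ve$ so small that $C\ve\le\frac14$ and Step~1 applies. Then we choose
$\alpha\ge\alpha_0$ with $\alpha\inf a\ge2C_\ve$, which is admissible since $m=0$.
\end{proof}

From now on $\alpha$ and $\xi$ are fixed as in Proposition~\ref{prop:trunc}, and constants
may depend on them. Because $\Theta_0(z)=u$, $R_0=0$ and $\xi$ has compact support,
\eqref{eq:basic} and the continuity of $R$ imply
\begin{equation}\label{eq:Theta}
|\Theta(z)|+|D\Theta(z)R(z)|\lesssim1+u,\qquad
|D\Theta(z)\nabla z|+|D\Theta(z)J|\lesssim(1+u)\sqrt{\sP}.
\end{equation}

\subsection{Evolution inequality for the truncated relative entropy}

Set
\[
\Phi:=\eta(z)-\eta(\tz)-\tzeta\cdot(\Theta(z)-\tz),\qquad V:=D^2\eta(\tz)(\Theta(z)-\tz).
\]
Since $\Phi=\eta_\rel+\tzeta\cdot(z-\Theta(z))$, property~\eqref{eq:t1} says that
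\begin{equation}\label{eq:equiv}
\tfrac12\eta_\rel\le\Phi\le\tfrac32\eta_\rel.
\end{equation}

\begin{lemma}\label{l:evol}
We have $\eta_\rel\in L^1(\Om_{T_0})$, and for a.e.\ $T<T_0$
\begin{equation}\label{eq:evol}
\Big[\int_\Om\Phi\,\dd x\Big]_0^T\le\intQ\rho\dxdt,
\end{equation}
where
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho:={}&-\sQ+\sE+\nabla\tzeta:D\Theta(z)J+\nabla V:\tilde J\\
&+Dh(z)\cdot R(z)-\tzeta\cdot D\Theta(z)R(z)-V\cdot R(\tz).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The regularity in Definition~\ref{def:ren} gives $z\in L^1_\loc(I;W^{1,1}(\Om))$.
By~\eqref{eq:growth}, the left-hand side of~\eqref{eq:ed} is $>-\infty$ for a.e.\ $T<T^*$.
So $\sP$ and $Dh(z)\cdot R(z)$ belong to $L^1(\Om_{T_0})$. By~\eqref{eq:J0}, so does
$J_0\cdot\nabla u$, and~\eqref{eq:ene} shows that $u\in L^2(\Om_{T_0})$. Adding $\alpha$
times~\eqref{eq:ene} to~\eqref{eq:ed}, we get
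\begin{equation}\label{eq:e1}
\Big[\int_\Om\eta(z)\,\dd x\Big]_0^T\le\intQ\big(-\sQ+Dh(z)\cdot R(z)\big)\dxdt\le0.
\end{equation}
As $0\le\eta_\rel\le\eta(z)+C(1+|z|)$, it follows that $\eta_\rel\in L^1(\Om_{T_0})$.

Each $\Theta_j$, $j=0,\dots,n$, is an allowed choice of $\varphi$ in~\eqref{eq:ren}.
By~\eqref{eq:basic} and~\eqref{eq:Theta}, the coefficients of $\psi$, $\nabla\psi$ and
$\partial_t\psi$ in that identity are integrable. Hence it remains true for Lipschitz
$\psi$: mollify a Lipschitz extension of $\psi$ and use dominated convergence. Taking
$\psi=\tzeta_j$ and summing over $j$ gives
\begin{equation}\label{eq:e2}
\Big[\int_\Om\tzeta\cdot\Theta(z)\,\dd x\Big]_0^T
=\intQ\Big(\partial_t\tzeta\cdot\Theta(z)-\sE-\nabla\tzeta:D\Theta(z)J
+\tzeta\cdot D\Theta(z)R(z)\Big)\dxdt.
\end{equation}
Subtract~\eqref{eq:e2} from~\eqref{eq:e1} and add the integral of the identity
$\partial_t(\tzeta\cdot\tz-\eta(\tz))=\partial_t\tzeta\cdot\tz$. On the left we obtain the
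increment of $\int_\Om\Phi\,\dd x$. On the right, the time derivatives combine to
\[
-\partial_t\tzeta\cdot(\Theta(z)-\tz)=-\partial_t\tz\cdot V.
\]
The maps $\Theta$ and $D^2\eta(\tz)$ are Lipschitz, so $V\in L^1(0,T_0;W^{1,1}(\Om))$.
Since $\partial_t\tz$, $\tilde J$ and $R(\tz)$ are bounded, \eqref{eq:strong} extends by
density to $\psi=V$. This replaces $-\partial_t\tz\cdot V$ by
$\nabla V:\tilde J-V\cdot R(\tz)$ and proves~\eqref{eq:evol}.
\end{proof}

\subsection{Stability estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{equation}\label{eq:claim}
\rho\le C\eta_\rel\qquad\text{a.e.\ in }\Om_{T_0}.
\end{equation}
Write $y:=z-\tz$.

\smallskip
\emph{Points where $|y|>\iota$.}
By~\eqref{eq:Q} and~\eqref{eq:t2}, $-\sQ+\sE\le-\frac14\sP$. Also $Dh(z)\cdot R(z)\le0$.
By~\eqref{eq:Theta} and the Lipschitz bound on $\tz$, each remaining term
in~\eqref{eq:rho} is at most $C(1+u)(1+\sqrt{\sP})$. Young's inequality
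and~\eqref{eq:coerc} give
\[
\rho\le-\tfrac14\sP+C(1+u)(1+\sqrt{\sP})\le C(1+u)^2\le C\eta_\rel.
\]

\smallskip
\emph{Points where $|y|\le\iota$.}
Here $z\in\cK$, where $\Theta$ is the identity. Thus $D\Theta(z)=\mathrm{Id}$ and $\sE=0$.
Put
\[
\zeta:=D\eta(z),\qquad r:=\zeta-\tzeta-D^2\eta(\tz)y.
\]
Then $V=\zeta-\tzeta-r$ and $\sQ=\nabla\zeta:J$. Moreover
$Dh(z)\cdot R(z)=\zeta\cdot R(z)$, because $R_0=0$. So~\eqref{eq:rho} becomes
\begin{equation}\label{eq:near}
\rho=-\nabla(\zeta-\tzeta):(J-\tilde J)-\nabla r:\tilde J
+(\zeta-\tzeta)\cdot(R(z)-R(\tz))+r\cdot R(\tz).
\end{equation}
On the convex compact set $\cK$, the function $\eta$ is $C^4$ and the maps $A$, $R$ are
Lipschitz. Since $\nabla\tz$ is bounded, Taylor's theorem gives $|r|\lesssim|y|^2$ and
\begin{align*}
\nabla(\zeta-\tzeta)&=D^2\eta(z)\nabla y+O(|y|),\qquad J-\tilde J=A(z)\nabla y+O(|y|),\\
\nabla r&=\big(D^2\eta(z)-D^2\eta(\tz)\big)\nabla y
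+\big(D^2\eta(z)-D^2\eta(\tz)-y_kD_kD^2\eta(\tz)\big)\nabla\tz\\
&=O\big(|y||\nabla y|+|y|^2\big).
\end{align*}
Insert these into~\eqref{eq:near}. By~\eqref{eq:parab}, Young's inequality
and~\eqref{eq:coerc},
\[
\rho\le-\nabla y:D^2\eta(z)A(z)\nabla y+C|y||\nabla y|+C|y|^2\le C|y|^2\le C\eta_\rel.
\]
This proves~\eqref{eq:claim}.

\smallskip
Let $f(t):=\int_\Om\eta_\rel(t,x)\,\dd x$, and let $f_0$ be the same integral for the pair
$(\zin,\tz(0))$. By Lemma~\ref{l:evol}, \eqref{eq:equiv} and~\eqref{eq:claim}, the
function $f$ is integrable on $(0,T_0)$ and
\[
f(T)\le3f_0+C\int_0^Tf(t)\,\dd t\qquad\text{for a.e.\ }T<T_0.
\]
Gronwall's lemma yields $f(T)\le3e^{CT}f_0$ for a.e.\ $T<T_0$. Since $h_\rel\ge0$, the
quantities $\int_\Om\eta_\rel\,\dd x$ and $\Dist(z,\tz)$ are comparable, and we
obtain~\eqref{eq:stab}. If $\tz(0,\cdot)=\zin$, then $f_0=0$, so $z=\tz$ a.e.\ in
$\Om_{T_0}$ by~\eqref{eq:coerc}. As $T_0<T^*$ was arbitrary, the proof is complete.
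\end{proof}

\end{document}
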